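\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Bondy's cyclomatic number conjecture holds for $h$-perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1995, Bondy conjectured that every strong digraph with stability number $\alpha$ has a spanning subdigraph of cyclomatic number at most $\alpha$ in which every vertex lies on a directed cycle.

We prove the conjecture for digraphs whose underlying graph is $h$-perfect, and in particular for $t$-perfect graphs. We also prove it when the underlying graph contains no totally odd subdivision of $K_4$, and when every set of $m$ vertices contains a stable set of size at least $m/2-1$. We do not settle the conjecture in general.
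\end{abstract}
\maketitle

\section{Introduction}
Digraphs in this paper are finite and loopless, but may have parallel or opposite arcs. A \defn{strong} digraph is strongly connected and has at least two vertices. A digraph is \defn{cyclic} if each of its vertices and arcs lies on a directed cycle. The \defn{cyclomatic number} of a digraph $H$ with $c$ components is $\mu(H):=|A(H)|-|V(H)|+c$. This is the least number of arcs whose deletion leaves a forest, where directions are ignored. We write $\alpha$ for the maximum size of a stable set in a graph or digraph.

The following theorem was conjectured by Gallai in the 1960s, and was proved some forty years later by Bessy and Thomass\'e.

\begin{theorem}[\cite{BT07}]\label{thm:gallai}
The vertices of a strong digraph $D$ can be covered by at most $\alpha(D)$ directed cycles.
\end{theorem}

Theorem~\ref{thm:gallai} says nothing about how the cycles intersect. Our subject is a strengthening proposed by Bondy~\cite{Bondy95}, which requires their union to be sparse.

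\begin{conjecture}\label{conj:bondy}
Every strong digraph $D$ has a spanning cyclic subdigraph $H$ with $\mu(H)\leq\alpha(D)$.
\end{conjecture}

To see that Conjecture~\ref{conj:bondy} implies Theorem~\ref{thm:gallai}, take an ear decomposition of each component of $H$. There are $\mu(H)$ ears in total, counting the initial cycles, and each ear extends to a directed cycle.

The case $\alpha=1$ of Conjecture~\ref{conj:bondy} is Camion's theorem~\cite{Camion59}. The case $\alpha=2$ is a theorem of Chen and Manalastas.

\begin{theorem}[\cite{CM83}]
If $D$ is strong and $\alpha(D)\leq2$, then $V(D)$ is covered by one directed cycle, or by two directed cycles that are disjoint or meet in a path.
\end{theorem}

For arbitrary $\alpha$, the best published bound that we know of is $\mu(H)\leq2\alpha(D)-1$. It comes from another result of Bessy and Thomass\'e.

\begin{theorem}[\cite{BT03}]
Every strong $n$-vertex digraph $D$ has a spanning strong subdigraph with at most $n+2\alpha(D)-2$ arcs.
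\end{theorem}

We obtain the exact bound of Conjecture~\ref{conj:bondy}, with no restriction on $\alpha$ or on the orientation, for several classes of underlying graphs that need not be perfect. We work with a `local' version, in which only some of the vertices have to be covered. Say that $D$ \defn{contains} a simple graph $F$ if $F$ is a subgraph of the underlying graph of $D$, and in this case let
\[
\mu_D(F):=\min\{\mu(H): H \text{ is a cyclic subdigraph of } D \text{ with } V(F)\subseteq V(H)\}.
\]
A graph is \defn{$h$-perfect} if the convex hull of the incidence vectors of its stable sets consists of the vectors $x\geq0$ with $x(Q)\leq1$ for every clique $Q$ and $x(V(C))\leq(|V(C)|-1)/2$ for every odd cycle $C$. This class contains the perfect graphs and the $t$-perfect graphs, and hence the series-parallel graphs; see~\cite[Chapter 68]{Schrijver03}. Our first theorem is as follows.

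\begin{theorem}\label{thm:hperfect}
If a strong digraph $D$ contains an $h$-perfect graph $F$, then $\mu_D(F)\leq\alpha(F)$.
\end{theorem}

The proof finds a directed cycle that meets every maximum stable set of $F$. One cannot hope for such a cycle in general: Fox and Sudakov~\cite{FS09} constructed digraphs whose stability number $\alpha$ survives the deletion of any $\alpha-1$ directed paths. Our second theorem also uses an argument that constructs all of the cycles together. A \defn{totally odd $K_m$} is a graph obtained from $K_m$ by replacing each edge with a path of odd length. Call a graph \defn{basic} if it is a complete graph, an odd cycle, or a totally odd $K_4$.

\begin{theorem}\label{thm:basic}
If a strong digraph $D$ contains a graph $F$ all of whose components are basic, then $\mu_D(F)\leq\alpha(F)$.
\end{theorem}

The results announced in the abstract follow from these two theorems.

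\begin{corollary}\label{cor:main}
Let $D$ be a strong digraph with underlying graph $G$. Then Conjecture~\ref{conj:bondy} holds for $D$ in each of the following cases:
\begin{enumerate}
\item $G$ is $h$-perfect;
\item no subgraph of $G$ is a totally odd $K_4$;
\item $\alpha(G[X])\geq|X|/2-1$ for all $X\subseteq V(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, apply Theorem~\ref{thm:hperfect} with $F=G$. In the other two, let $F$ be an edge-minimal spanning subgraph of $G$ with $\alpha(F)=\alpha(G)$. Each component $F'$ of $F$ is \defn{$\alpha$-critical}, meaning that deleting any edge increases its stability number. In the third case we also have $\alpha(F')\geq\alpha(G[V(F')])\geq|V(F')|/2-1$. So $F'$ is basic by Theorem~\ref{thm:ST} or Theorem~\ref{thm:andrasfai} below, and Theorem~\ref{thm:basic} applies.
\end{proof}

It remains open whether $\mu_D(F)\leq\alpha(F)$ for all $F$. This statement is equivalent to Conjecture~\ref{conj:bondy}. Indeed, let $X=V(F)$ and attach a pendant directed $2$-cycle to each of the $p$ vertices of $D$ outside $X$. The new digraph has stability number $\alpha(D[X])+p$. Each of its spanning cyclic subdigraphs contains all $p$ pendant cycles, and these contribute exactly $p$ to the cyclomatic number.

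\subsection*{Paper Outline}
Section~\ref{sec:prelim} collects the known results that we use. In Section~\ref{sec:setup} we introduce `transit vertices' and prove two lemmas, one on contraction and one on cut vertices. The argument then divides according to whether there are transit vertices. Section~\ref{sec:none} uses circulations to treat the case where there are none. Section~\ref{sec:some} treats the other case and deduces both theorems.

\section{Preliminaries}\label{sec:prelim}
We first record Camion's theorem, and two results on $\alpha$-critical graphs. The first of these is due to Sewell and Trotter. The second is due to Andr\'asfai; see also~\cite[Chapter 12]{LP86}.

\begin{theorem}[\cite{Camion59}]\label{thm:camion}
Every strong tournament has a directed Hamilton cycle.
\end{theorem}

\begin{theorem}[\cite{ST93}]\label{thm:ST}
A connected $\alpha$-critical graph that has no totally odd $K_4$ as a subgraph is $K_1$, $K_2$, or an odd cycle.
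\end{theorem}

\begin{theorem}[\cite{Andrasfai67}]\label{thm:andrasfai}
A connected $\alpha$-critical graph $F$ with $|V(F)|\leq2\alpha(F)+2$ is $K_1$, $K_2$, an odd cycle, or a totally odd $K_4$.
\end{theorem}

Subdividing an edge twice raises the stability number by exactly one. Thus a totally odd $K_m$ with $m+2q$ vertices has stability number $q+1$.

We need only two properties of $h$-perfect graphs. One is that their induced subgraphs are $h$-perfect, as can be seen by setting coordinates equal to zero. The other is the following.

\begin{lemma}\label{lem:tight}
Let $F$ be a non-empty $h$-perfect graph. Then either some clique meets every maximum stable set of $F$, or some odd cycle $C$ shares $(|V(C)|-1)/2$ vertices with every maximum stable set of $F$.
\end{lemma}

\begin{proof}
Maximize $x(V(F))$ subject to $x\geq0$ and the clique and odd cycle inequalities. Every maximum stable set gives an optimal solution. Since the optimum is positive, an optimal dual solution has a positive coordinate. By complementary slackness, the corresponding inequality is tight for every maximum stable set.
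\end{proof}

\section{The Set-up}\label{sec:setup}
From now on, $D$ is a strong digraph containing a graph $F$. For each edge of $F$ we fix an arc of $D$ with the same ends, and we identify the edge with that arc. Paths and cycles need not be directed unless we say so. The empty digraph is cyclic and has cyclomatic number zero.

If $H$ is a cyclic subdigraph of $D$, let $D/H$ be obtained by contracting each component of $H$ to a vertex and deleting loops. Then $D/H$ is strong or is a single vertex, and it contains $F-V(H)$. We regard the arcs of $D/H$ as arcs of $D$.

\begin{lemma}\label{lem:contract}
Let $H$ be a cyclic subdigraph of $D$.
\begin{enumerate}
\item We have $\mu_D(F)\leq\mu(H)+\mu_{D/H}(F-V(H))$.
\item For every arc $e$ of $D$, some cyclic subdigraph of $D$ with cyclomatic number at most $\mu(H)+1$ contains both $H$ and $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H'$ be a cyclic subdigraph of $D/H$, and form $H''$ by adding the arcs of $H'$, with their ends, to $H$. The components of $H$ are strong, so every directed cycle of $H'$ extends to a directed cycle of $H''$. Hence $H''$ is cyclic. Maximal forests of $H$ and $H'$ together form a maximal forest of $H''$, so $\mu(H'')=\mu(H)+\mu(H')$. This proves (1).

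For (2), if both ends of $e$ are in one component of $H$, then add $e$ to $H$. Otherwise $e$ is an arc of $D/H$, and we take $H'$ to be a directed cycle through $e$.
\end{proof}

Let $a\in V(D)$ and $B\subseteq V(D)\setminus\{a\}$. We call $B$ an \defn{out-side with gate $a$} if every arc leaving $B$ has head $a$, and an \defn{in-side with gate $a$} if every arc entering $B$ has tail $a$. In either case $B$ is a \defn{side}, and $B^*:=V(D)\setminus(B\cup\{a\})$ is a side of the other kind with the same gate. An arc \defn{crosses} $B$ if it has one end in $B$ and the other in $B^*$. Observe that
\begin{itemize}
\item the crossing arcs all enter $B$ or all leave $B$, and
\item every directed cycle that meets both $B$ and $B^*$ contains $a$.
\end{itemize}

A \defn{transit vertex} of $F$ is a vertex $a$ of degree two in $F$ whose edges are directed as $x\to a\to y$. It is \defn{blocked} if no directed cycle of $D$ contains all of $x$, $a$ and $y$. In that case, let $B^+(a)$ be the set of vertices reachable from $y$ in $D-a$, and let $B^-(a)$ be the set of vertices that can reach $x$ in $D-a$. These are an out-side and an in-side with gate $a$. They are disjoint, since $D-a$ has no directed path from $y$ to $x$.

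\begin{lemma}\label{lem:sides}
Let $a$ be a blocked transit vertex of $F$.
\begin{enumerate}
\item If $a$ lies in a side $B_0$, then $B^+(a)$ or $B^-(a)$ is a subset of $B_0\setminus\{a\}$.
\item Suppose that $B\in\{B^+(a),B^-(a)\}$ contains no transit vertex of $F$. Let $a,x_1,\dots,x_\ell$ be a path in $F$ such that $x_1\in B$, $x_\ell\notin B$, and $x_1,\dots,x_{\ell-1}$ have degree two in $F$. Then $x_ix_{i+1}$ crosses $B$ for some odd $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), by reversing all arcs if necessary, we may assume that $B_0$ is an out-side. Let $a_0$ be its gate. A directed path from $a$ cannot leave $B_0$ without visiting $a_0$. So if $a_0\notin B^+(a)$, then $B^+(a)\subseteq B_0\setminus\{a\}$. Now suppose $a_0\in B^+(a)$. A directed path from $a_0$ to a vertex outside $B_0$ never enters $B_0$, and therefore avoids $a$. Hence $V(D)\setminus B_0\subseteq B^+(a)$, and so $B^-(a)\subseteq B_0\setminus\{a\}$.

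For (2), we may similarly assume that $B=B^+(a)$, so that $a\to x_1$. Let $i$ be least with $x_{i+1}\notin B$. The edge $x_ix_{i+1}$ crosses $B$, so its head is $x_i$. None of $x_1,\dots,x_i$ is a transit vertex, so these vertices are alternately sinks and sources of $F$, beginning with a sink. Thus $i$ is odd.
\end{proof}

Finally, in a totally odd $K_m$ we call the $m$ original vertices \defn{branch vertices}, the paths that replace the edges \defn{wires}, and the internal vertices of the wires \defn{inner vertices}.

\section{No Transit Vertices}\label{sec:none}
The next lemma extends Theorem~\ref{thm:camion}. When $F$ is complete, it says that every clique of a strong digraph lies on a directed cycle. That special case can also be derived from the cyclic orders of Bessy and Thomass\'e~\cite{BT07}.

\begin{lemma}\label{lem:alternating}
If $F$ is a totally odd $K_m$ and no inner vertex of $F$ is a transit vertex, then $\mu_D(F)\leq\alpha(F)$.
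\end{lemma}

\begin{proof}
Let $U$ be the set of branch vertices. The edges of each wire alternate in direction, so its ends can be named $u$ and $v$ in such a way that it has the form
\[
u\to x_1\leftarrow x_2\to x_3\leftarrow\cdots\leftarrow x_{2r}\to v
\qquad(r\geq0).
\]
Call the $r$ arcs $x_{2i}\to x_{2i-1}$ \defn{backward} and the other $r+1$ arcs \defn{forward}. Let $T$ be the tournament on $U$ with an arc $(u,v)$ for each such wire. Let $M$ be the set of all backward arcs and let $q:=|M|$. Then $M$ is a perfect matching of the inner vertices, and $\alpha(F)=q+1$.

For a path or cycle $R$ of $D$ with a chosen direction of traversal, let $\chi_R\in\mathbb Z^{A(D)}$ be $1$ on the arcs traversed from tail to head, $-1$ on the arcs traversed from head to tail, and $0$ elsewhere. For a directed path or cycle $P$ of $T$, let $\chi_P$ be this vector for the corresponding path or cycle of $F$. So $\chi_P$ is $1$ on the forward arcs, and $-1$ on the backward arcs, of the wires used by $P$. If $P$ is a cycle, we regard all but one of its vertices as internal. Given an integer vector $h\geq\one_M$, call an arc $e$ \defn{$h$-slack} if $h(e)>\one_M(e)$.

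\begin{claim}\label{claim:flow}
Let $h\geq\one_M$ be an integer vector whose slack arcs form a forest. Let $P$ be a directed path or cycle of $T$, with at least one arc, such that
\begin{enumerate}
\item[(a)] $h+\chi_P$ is a circulation,
\item[(b)] no internal vertex of $P$ is incident with an $h$-slack arc, and
\item[(c)] every vertex of $U\setminus V(P)$ is incident with an $h$-slack arc.
\end{enumerate}
Then $\mu_D(F)\leq q+1$.
\end{claim}

\begin{proof}
Since $\chi_P\geq-\one_M$, the circulation $h+\chi_P$ is non-negative. So its support $H$ is cyclic. Let $M_P$ be the set of backward arcs on the wires of $P$. The arcs of $H$ are exactly the $h$-slack arcs, the arcs of $M\setminus M_P$, and the forward arcs on the wires of $P$. By (c), these cover $V(F)$.

Let $P$ have $\ell$ arcs. Its wires have $|M_P|+\ell$ forward arcs, so at most $q+\ell$ arcs of $H$ are not $h$-slack. Start with the forest of $h$-slack arcs. Go through the $\ell-1$ internal vertices of $P$ in order, and for each of them add the forward arc by which the wires of $P$ enter it. By (b), the head of each added arc was previously isolated, so we still have a forest. Hence $\mu(H)\leq q+\ell-(\ell-1)=q+1$.
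\end{proof}

Every arc of $M$ lies on a directed cycle, so there is an integer circulation $f\geq\one_M$. Choose $f$ so that its set $\Phi$ of slack arcs is minimal. Then $\Phi$ is a forest. Otherwise we could traverse a cycle $Z$ of $\Phi$ so that $\chi_Z$ has a negative entry, and add copies of $\chi_Z$ to $f$ until some arc is no longer slack.

Let $U'$ be the set of branch vertices incident with no arc of $\Phi$. The support of $f$ is cyclic, has cyclomatic number at most $q$, and contains $V(F)\setminus U'$. So if $|U'|\leq1$, we are done by Lemma~\ref{lem:contract}(2). If $T[U']$ is strong, we apply Claim~\ref{claim:flow} to $f$ and a directed Hamilton cycle of $T[U']$.

We may therefore assume that $T[U']$ has distinct initial and terminal strongly connected components, with vertex sets $I$ and $J$ respectively. Call a path $R$ of $D$ \defn{admissible} if $\Phi\cup A(R)$ is a forest and every arc on which $\chi_R$ is negative belongs to $\Phi$. There is an admissible path from any vertex to any other. To find one, contract the trees of $\Phi$, take a directed path in the resulting digraph, and expand it using paths inside the trees. Subpaths of admissible paths are admissible. Hence there is an admissible path $R_0$ from some $t\in J$ to some $s\in I$ with no internal vertex in $I\cup J$.

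Let
\[
W:=\{y\in U\setminus(I\cup J): (s,y)\in A(T)\text{ and }(y,t)\in A(T)\},
\]
and note that $U'\subseteq I\cup J\cup W$. Let $s'$ be the first vertex of $R_0$ after $t$ such that $s'=s$ or $(s',s)\in A(T)$. Let $t'$ be the last vertex of $R_0$ before $s'$ such that $t'=t$ or $(t,t')\in A(T)$. Let $R$ be the subpath of $R_0$ from $t'$ to $s'$. By these choices, $s',t'\notin W$, and every branch vertex in the interior of $R$ belongs to $W$.

Set $h:=f+\chi_R$. As $R$ is admissible, $h\geq\one_M$ and the $h$-slack arcs form a forest. Let $W'$ be the set of vertices of $W$ incident with no $h$-slack arc. By Theorem~\ref{thm:camion}, $T[I]$ has a directed Hamilton path starting at $s$, and $T[J]$ has one ending at $t$. Together they give a directed path of $T$ from $s$ to $t$ with vertex set $I\cup J$. Each vertex of $W'$ is an out-neighbor of $s$ and an in-neighbor of $t$ in $T$, so these vertices can be inserted into the path one at a time without changing its ends. Finally, add $s'$ at the start if $s'\neq s$, and add $t'$ at the end if $t'\neq t$. Call the resulting path $P$.

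It remains to check the hypotheses of Claim~\ref{claim:flow}. Condition (a) holds because $P$ runs from $s'$ to $t'$ and $R$ runs from $t'$ to $s'$. An internal vertex of $P$ either belongs to $W'$, or belongs to $I\cup J$ and is not on $R$. This gives (b). A branch vertex not on $P$ either belongs to $W\setminus W'$, or lies outside both $U'$ and $R$. This gives (c), and the lemma follows.
\end{proof}

\section{Transit Vertices}\label{sec:some}
We begin with odd cycles. Let $C$ be an odd cycle contained in $D$, and for $z\in V(C)$ let $M_z$ be the perfect matching of $C-z$. A \defn{good triple} of $C$ consists of a vertex $z$ and the two ends of an edge of $M_z$, such that some directed cycle of $D$ contains all three vertices.

\begin{lemma}\label{lem:triple}
Every odd cycle $C$ contained in $D$ has a good triple. Moreover, if a side $B_0$ contains a transit vertex of $C$, then some good triple meets $B_0$.
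\end{lemma}

\begin{proof}
The edges of $C$ cannot alternate in direction, so $C$ has a transit vertex. We prove both statements at once, taking $B_0=V(D)$ for the first.

Suppose that some transit vertex $a\in B_0$, with $x\to a\to y$, is not blocked. Since $ay\in M_x$, the triple $\{x,a,y\}$ is good. So we may assume that every transit vertex in $B_0$ is blocked. Among the sets $B^+(a)$ and $B^-(a)$, where $a\in B_0$ is a transit vertex, choose a minimal set $B$ that is contained in $B_0$. By Lemma~\ref{lem:sides}(1), such a set exists and contains no transit vertex.

Let $a$ be the transit vertex that defines $B$. Write $C$ as $a,x_1,\dots,x_{2k}$ with $x_1\in B$ and $x_{2k}\notin B$. By Lemma~\ref{lem:sides}(2), an edge $x_ix_{i+1}$ with $i$ odd crosses $B$. This edge belongs to $M_a$. It lies on a directed cycle of $D$, and that cycle contains $a$. Thus $\{a,x_i,x_{i+1}\}$ is good.
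\end{proof}

We can now prove our first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:hperfect}]
We use induction on $\alpha(F)$, the case of the empty graph being trivial. We first find a directed cycle $H$ that meets every maximum stable set of $F$. If Lemma~\ref{lem:tight} gives a clique, then by Lemma~\ref{lem:alternating} we may take $H$ to contain this clique. Otherwise, it gives a cycle $C$ of length $2k+1$ that shares $k$ vertices with every maximum stable set. Take $H$ to contain a good triple of $C$. The other vertices of $C$ are covered by $k-1$ edges, so no maximum stable set avoids $H$.

Now $F-V(H)$ is $h$-perfect and has stability number at most $\alpha(F)-1$. The theorem follows from Lemma~\ref{lem:contract}(1) and induction.
\end{proof}

For our second theorem, we need to know that the gate of a side that splits an odd cycle can be covered at no extra cost.

\begin{lemma}\label{lem:gate}
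Let $C$ be a cycle of length $2k+1$ contained in $D$, and let $B$ be a side with gate $a\notin V(C)$. If $C$ meets both $B$ and $B^*$, then some cyclic subdigraph $H$ of $D$ with $\mu(H)\leq k$ contains $V(C)\cup\{a\}$.
\end{lemma}

\begin{proof}
Deleting the crossing edges breaks $C$ into paths, which we call \defn{pieces}. Each piece lies in $B$ or in $B^*$. Call a piece odd or even according to its number of vertices. At least one piece is odd.

We choose a good triple $Y$ as follows. If at least two pieces are odd, then $Y$ is arbitrary. Otherwise, by exchanging the names of $B$ and $B^*$ if necessary, assume that the only odd piece lies in $B^*$. Then $B$ contains an even piece. The two crossing edges at its ends both enter it or both leave it, so it contains a transit vertex of $C$. By Lemma~\ref{lem:triple}, we may choose $Y$ to meet $B$.

Let $Y$ consist of $z$ and the ends of $e\in M_z$. Start with a directed cycle containing $Y$, and use Lemma~\ref{lem:contract}(2) to add the other $k-1$ edges of $M_z$. We obtain a cyclic subdigraph $H$ with $V(C)\subseteq V(H)$ and $\mu(H)\leq k$. Suppose $a\notin V(H)$. Then $Y$ is a subset of $B$ or of $B^*$, and no edge of $M_z$ crosses $B$. It follows that the piece containing $z$ is the only odd piece. But then $z\in B^*$, so $Y\subseteq B^*$, contrary to the choice of $Y$.
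\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
We first describe what remains when a vertex $z$ is deleted from a totally odd $K_4$, say $K$. If $z$ is a branch vertex, let $v(z):=z$. Otherwise, let $v(z)$ be the end of its wire that is at even distance from $z$ along the wire. The three wires not containing $v(z)$ form an odd cycle $C_z$, and $K-V(C_z)-z$ has a unique perfect matching $N_z$. Counting vertices gives
\begin{equation}\label{eq:count}
\alpha(C_z)+|N_z|=\alpha(K).
\end{equation}

For a graph $G$, let $\rho(G)$ be the least stability number of a spanning subgraph of $G$ whose components are basic. If $K$ is basic and $z\in V(K)$, then $\rho(K-z)\leq\alpha(K)$. This is clear for complete graphs and odd cycles, and otherwise follows from~\eqref{eq:count}. Consequently, deleting vertices from a graph never increases $\rho$.

Suppose that the theorem is false, and take a counterexample $(D,F)$ with $|V(F)|$ minimum. By Lemma~\ref{lem:contract}(1) and minimality,
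\begin{equation}\label{eq:min}
\mu(H)+\rho(F-Y)>\alpha(F)
\end{equation}
whenever $H$ is a cyclic subdigraph of $D$ and $\emptyset\neq Y\subseteq V(F)\cap V(H)$.

If $F$ is disconnected, then applying the theorem to one component contradicts~\eqref{eq:min}. If $F$ is an odd cycle, then a good triple contradicts~\eqref{eq:min}. So, by Lemma~\ref{lem:alternating}, $F$ is a totally odd $K_4$ and has a transit vertex.

By~\eqref{eq:count} and~\eqref{eq:min}, no directed cycle of $D$ contains a vertex $z\in V(F)$ together with both ends of an edge of $N_z$. This has two consequences. First, every transit vertex $a$ is blocked, since if $x\to a\to y$ then $ay\in N_x$. Second, no edge of $N_a$ crosses a side with gate $a$.

\begin{claim}\label{claim:branch}
For every transit vertex $a$ of $F$, each of $B^+(a)$ and $B^-(a)$ contains a branch vertex.
\end{claim}

\begin{proof}
Suppose not, and choose a transit vertex $a$ and a set $B\in\{B^+(a),B^-(a)\}$ containing no branch vertex, with $B$ minimal. By Lemma~\ref{lem:sides}(1), $B$ contains no transit vertex. Let $a,x_1,\dots,x_\ell$ be the path along the wire of $a$ such that $x_1\in B$ and $x_\ell$ is a branch vertex. By Lemma~\ref{lem:sides}(2), some edge $x_ix_{i+1}$ with $i$ odd crosses $B$. This edge belongs to $N_a$, a contradiction.
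\end{proof}

Fix a transit vertex $a$ and let $v:=v(a)$. If $C_a$ meets both $B^+(a)$ and $B^+(a)^*$, then Lemma~\ref{lem:gate} and~\eqref{eq:count} contradict~\eqref{eq:min}, with $Y=V(C_a)\cup\{a\}$. So one of these two sides, say $S$, is disjoint from $C_a$. By Claim~\ref{claim:branch}, $S$ contains a branch vertex, which must be $v$. By reversing all arcs if necessary, we may assume that $S$ is an out-side.

From each of the three branch vertices of $C_a$, follow the wire towards $v$ until it first reaches $S\cup\{a\}$. In each of these three paths, the second, fourth, and subsequent even-numbered edges belong to $N_a$. The last edge does not, because it crosses $S$ or is incident with $a$. So each path has odd length, and its internal vertices are matched among themselves by $N_a$. Let $Y$ consist of these internal vertices, the vertices of $C_a$, and $a$. Then $F-Y$ has a perfect matching.

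Obtain $D'$ from $D$ by contracting $S\cup\{a\}$ to a vertex $a'$ and deleting loops. Then $D'$ is strong. In $D'$, the cycle $C_a$ and the three paths form a totally odd $K_4$, say $F'$, with $|Y|$ vertices. Since $v\notin Y$, minimality gives a cyclic subdigraph $H'$ of $D'$ with $V(F')\subseteq V(H')$ and $\mu(H')\leq|Y|/2-1$.

Because $D$ is strong and $S$ is an out-side, $D[S\cup\{a\}]$ has a spanning tree directed towards $a$. View the arcs of $H'$ as arcs of $D$. Those that left $a'$ now have tail $a$. For each arc that entered $a'$, add the path of the tree from its head to $a$. The resulting subdigraph $H$ of $D$ is cyclic and contains $Y$. The added paths form a tree whose contraction gives $H'$, so $\mu(H)=\mu(H')$. Therefore
\[
\mu(H)+\rho(F-Y)\leq\frac{|Y|}{2}-1+\frac{|V(F)|-|Y|}{2}=\alpha(F),
\]
which contradicts~\eqref{eq:min} and proves the theorem.
\end{proof}

\end{document}
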